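\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[The Lefschetz map in degree two]
{The Lefschetz map in degree two for\\ Hamiltonian torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

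\begin{abstract}
Let a torus of rank at least three act effectively and in a Hamiltonian fashion on a compact connected symplectic manifold $(M,\omega)$. We prove that multiplication by $[\omega]$ is injective from $H^2(M;\R)$ to $H^4(M;\R)$. This establishes the first non-trivial inequality $b_2\le b_4$ of Tolman's unimodality question for such actions, in every dimension and with no hypothesis on the fixed set or the isotropy weights. The proof converts a class in the kernel into an {\bf infinitesimal motion} of the image of the 1-skeleton, and shows that this image is rigid. We also bound the kernel sharply in rank two, and determine the compact Lie algebras whose Hamiltonian actions force injectivity.
\end{abstract}

\maketitle

\section{Introduction}

Symplectic manifolds with Hamiltonian symmetry share many cohomological properties with K\"ahler manifolds, and it is a long-standing problem to decide how much of the hard Lefschetz theorem is among them. For a compact connected symplectic manifold $(M,\omega)$ of dimension $2n$ with a Hamiltonian circle action with isolated fixed points, Karshon asked whether the hard Lefschetz property holds, and Tolman asked whether at least
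\begin{equation}\label{eq:tolman}
b_0\le b_2\le b_4\le\cdots\le b_{2\lfloor n/2\rfloor}
\end{equation}
\cite[Problems 4.2 and 4.3]{JHKLM}. The first step in \eqref{eq:tolman} is automatic. The second is governed by the {\bf Lefschetz map}
\[
L\colon H^2(M;\R)\to H^4(M;\R),\qquad x\mapsto[\omega]\cup x,
\]
which is the subject of this paper.

For circle actions with isolated fixed points, $b_2\le b_4$ was proved by Cho and Kim in dimension eight \cite{CK}, and by Cho in dimensions twelve \cite{C3} and ten \cite{C4}. In arbitrary dimension, \eqref{eq:tolman} is known when the action is semifree \cite{TW} or the moment map is index-increasing \cite{C2}. Further results in low dimensions are due to Luo, for GKM actions, and to Lindsay and Li--Ren, for certain non-isolated fixed sets; see \cite[Section 1]{C4} and \cite{LR}.

Our main result places no condition on the dimension, the fixed set, the weights or the order of the critical values. We ask only for three commuting circles.

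\begin{thmx}[Theorem \ref{thm:rank3} below]
Let $(M,\omega)$ be a compact connected symplectic manifold with an effective Hamiltonian action of a torus of rank at least three. Then $L$ is injective. In particular, $b_2(M)\le b_4(M)$.
\end{thmx}

Note that the fixed components may be arbitrary symplectic manifolds, on which $L$ need not be injective. In rank two the map $L$ can have a kernel, but its size is controlled by the moment image alone.

\begin{thmx}[Theorem \ref{thm:rank2} below]
If instead the torus has rank two and the moment polygon has $m$ vertices, then $\dim\ker L\le m-3$.
\end{thmx}

Equality holds for all toric four-manifolds. By making use of the Weyl group in rank two, we obtain a complete answer to the question of which symmetries force injectivity.

\begin{thmx}[Theorem \ref{thm:groups} below]
For a compact Lie algebra $\fg$, the following are equivalent.
\begin{enumerate}
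\item The map $L$ is injective for every compact connected symplectic manifold on which a compact connected group with Lie algebra $\fg$ has a Hamiltonian action with finite kernel.
\item The algebra $\fg$ is not isomorphic to a subalgebra of $\su(2)\oplus\su(2)$.
\end{enumerate}
\end{thmx}

We do not answer the questions of Karshon and Tolman as they were posed. Our method gives nothing for a single circle, and it does not reach the later inequalities in \eqref{eq:tolman}.

The proof begins with restriction to the fixed set and the 1-skeleton, as in \cite{Ki,GKM}. If $Lx=0$, then the product of equivariant lifts of $[\omega]$ and $x$ lies in the ideal generated by $H^2(BT)$. We show that such a relation assigns to each fixed component an infinitesimal rigid motion of $\ft^*$, and that adjacent components turn about the line joining their moment images. For the components over the vertices of the moment polytope, Cauchy's sign argument shows that all these motions agree. A discrete maximum principle then handles the remaining components.

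Both rigidity tools are classical. The first is a polar form of the theorem of Cauchy and Dehn \cite{D}, and the second is the maximum principle for convex combinations familiar from Tutte's work \cite{T}. For polytopes, the link between rigidity and the inequality $b_2\le b_4$ goes back to Kalai \cite{Kal}. A connection between GKM graphs and parallel redrawings appears in \cite{BGH}. Our contribution is to produce the motions for an arbitrary Hamiltonian action, and to show that their rigidity controls all of $H^2(M;\R)$.

Sections \ref{sec:skeleton} and \ref{sec:degree2} collect the geometric facts that we need. We construct the motions in Section \ref{sec:motions}, prove rigidity in Section \ref{sec:rigidity}, and deduce the theorems in Section \ref{sec:injectivity}. The last section contains examples and a remark on orbifolds.

\section{Fixed components and the 1-skeleton}\label{sec:skeleton}

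In this section we fix notation and describe how the fixed components are joined to one another. Cohomology has real coefficients throughout. Let $T$ be a torus of rank $r\ge1$, and put $V:=\ft^*$. Let $(M,\omega)$ be a compact connected Hamiltonian $T$-manifold, with moment map $\mu\colon M\to V$. We assume only that the action has finite kernel. We write $\Delta:=\mu(M)$ and $\mu^\xi:=\langle\mu,\xi\rangle$ for $\xi\in\ft$, and we let $\calF$ be the finite set of components of $M^T$.

\subsection{The moment polytope}
The following facts are standard; see \cite{A,GS}.

\begin{prop}\label{prop:standard}
\leavevmode
\begin{enumerate}
\item The set $\Delta$ is a convex polytope. Each $\mu^\xi$ is a Morse--Bott function with even indices. Every local minimum of $\mu^\xi$ is a global minimum, and the set of minima is connected.
\item For a subtorus $K\subset T$, each component of $M^K$ is a compact $T$-invariant symplectic submanifold, on which $\mu^\eta$ is constant for all $\eta\in\fk$.
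\item Near a point of $F\in\calF$ there are normal coordinates $z_1,\dots,z_d\in\C$ and non-zero rational directions $\alpha_1,\dots,\alpha_d\in V$ such that $\ker\alpha_j$ fixes the $z_j$-axis and
\[
\mu=\mu(F)+\sum_{j=1}^d|z_j|^2\alpha_j .
\]
\end{enumerate}
\end{prop}

We call the $\alpha_j$ the {\bf weights} at $F$. Since $M$ is connected and the action has finite kernel, they span $V$. In particular $\dim\Delta=r$.

\subsection{Adjacent components}

\begin{defn}
Two components $F,F'\in\calF$ are {\bf adjacent} if $\mu(F)\ne\mu(F')$ and both lie in a single component of $M^K$, for some subtorus $K$ of codimension one.
\end{defn}

\begin{lemma}\label{lem:faces}
If $v$ is a vertex of $\Delta$, then $F_v:=\mu^{-1}(v)$ belongs to $\calF$. If $[v,v']$ is an edge of $\Delta$, then $F_v$ and $F_{v'}$ are adjacent.
\end{lemma}

\begin{proof}
Let $Q$ be a face of $\Delta$. The vectors $\xi$ whose minimum on $\Delta$ is attained exactly on $Q$ span the annihilator $\fk$ of the direction space of $Q$. For each such $\xi$, the set $\mu^{-1}(Q)$ is the set of minima of $\mu^\xi$. It is therefore connected, and it is fixed by the torus $K:=\overline{\exp\fk}$. By Proposition \ref{prop:standard}(2), the Lie algebra of $K$ annihilates the direction space of $Q$, so it equals $\fk$.

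When $Q=\{v\}$, the connected set $\mu^{-1}(v)$ lies in one component of $M^T$. As $\mu$ is constant on that component, the two coincide. When $Q=[v,v']$, the torus $K$ has codimension one, and the connected set $\mu^{-1}(Q)\subset M^K$ contains $F_v$ and $F_{v'}$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $F\in\calF$.
\begin{enumerate}
\item The vectors $\mu(F')-\mu(F)$, for $F'$ adjacent to $F$, span $V$.
\item If $\mu(F)$ is not a vertex of $\Delta$, then it is a convex combination of the points $\mu(F')$, for $F'$ adjacent to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a weight $\alpha_j$ at $F$, let $K_j$ be the subtorus with Lie algebra $\ker\alpha_j$, and let $N_j$ be the component of $M^{K_j}$ containing $F$. Then $\mu(N_j)\subset\mu(F)+\R\alpha_j$. Choose $\xi$ with $\alpha_j(\xi)>0$. A maximum point of $\mu^\xi$ on the invariant symplectic submanifold $N_j$ is fixed by $\xi$, and hence by $T$. Let $F_j\subset N_j$ be the fixed component containing it. Since $N_j$ contains the $z_j$-axis, the maximum exceeds $\mu^\xi(F)$. Thus $F_j$ is adjacent to $F$, and
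\[
\mu(F_j)=\mu(F)+s_j\alpha_j\qquad\text{with } s_j>0 .
\]
This proves (1).

Suppose that $0$ is not in the convex hull of the weights. Then the set of $\xi$ with $\alpha_j(\xi)>0$ for all $j$ is open and non-empty. For each such $\xi$, the function $\mu^\xi$ has a local minimum on $F$, and so a global one. Hence $\mu(F)$ is a vertex of $\Delta$. Under the hypothesis of (2), we therefore have $\sum c_j\alpha_j=0$ for some $c_j\ge0$, not all zero. It follows that $\sum (c_j/s_j)\bigl(\mu(F_j)-\mu(F)\bigr)=0$, as required.
\end{proof}

\section{Equivariant classes of degree two}\label{sec:degree2}

We next recall the equivariant Morse theory of the moment map, and draw two consequences in degree two. Identify $H^*(BT)$ with $\Sym V$. For $F\in\calF$ we have $H^*_T(F)=\Sym V\otimes H^*(F)$, so each $a\in H^2_T(M)$ restricts as
\[
a|_F=a_F+a_F^0,\qquad a_F\in V,\quad a_F^0\in H^2(F).
\]
We call $a_F$ the {\bf linear part} of $a$ at $F$. The equivariant symplectic form defines a lift $w\in H^2_T(M)$ of $[\omega]$, and we normalize the identification $H^2(BT)=V$ so that $w_F=\mu(F)$.

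\begin{prop}[Kirwan \cite{Ki}]\label{prop:kirwan}
\leavevmode
\begin{enumerate}
\item The map $H^*_T(M)\to H^*(M)$ is surjective, with kernel $V\cdot H^*_T(M)$.
\item Let $\xi$ generate a dense subgroup of $T$, let $c$ be a critical value of $\mu^\xi$, and put $M^\pm:=\{\mu^\xi\le c\pm\epsilon\}$ for small $\epsilon>0$. There is an exact sequence
\[
0\to\bigoplus_{\mu^\xi(F)=c}H_T^{k-2\lambda_F}(F)\to H^k_T(M^+)\to H^k_T(M^-)\to0,
\]
where $\lambda_F$ is the complex rank of the negative normal bundle $\nu_F^-$. The image of an element $(b_F)$ restricts on $F$ to $b_F\cup e_T(\nu_F^-)$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:gkm}
If $F$ and $F'$ are adjacent and $a\in H^2_T(M)$, then $a_{F'}-a_F$ is a real multiple of $\mu(F')-\mu(F)$.
\end{lemma}

\begin{proof}
Let $N$ be a component of $M^K$ containing $F$ and $F'$, where $K$ has codimension one. Since $N$ is connected, $H^2_K(N)=\fk^*\oplus H^2(N)$. Both $a_F|_{\fk}$ and $a_{F'}|_{\fk}$ equal the $\fk^*$-component of $a|_N$. So $a_{F'}-a_F$ lies in the annihilator of $\fk$, which is the line spanned by $\mu(F')-\mu(F)$.
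\end{proof}

\begin{lemma}\label{lem:vanish}
Let $a\in H^2_T(M)$. Suppose that $a_F=0$ for all $F\in\calF$, and that $a|_{F_v}=0$ for one vertex $v$ of $\Delta$. Then $a=0$.
\end{lemma}

\begin{proof}
Choose $\xi$ generating a dense subgroup of $T$ such that $F_v$ is the minimum of $\mu^\xi$. Then $a$ vanishes on the first sublevel set, which retracts equivariantly onto $F_v$. Let $c$ be a higher critical value, and suppose that $a|_{M^-}=0$. Then $a|_{M^+}$ is the image of some $(b_F)$ in Proposition \ref{prop:kirwan}(2). By Proposition \ref{prop:standard}(1), every $F$ at level $c$ has $\lambda_F\ge1$. If $\lambda_F\ge2$, then $b_F=0$ for degree reasons. If $\lambda_F=1$, then $b_F$ is a real number, and $a_F$ is $b_F$ times the non-zero character of $\nu_F^-$. So again $b_F=0$. Thus $a|_{M^+}=0$, and the claim follows by induction on $c$.
\end{proof}

\section{From the kernel of $L$ to infinitesimal motions}\label{sec:motions}

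We now attach fixed point data to a class in $\ker L$. Regard $\Lambda^2V$ as the kernel of the multiplication map $V\otimes V\to\Sym^2V$, with $a\wedge b:=a\otimes b-b\otimes a$.

\begin{defn}
A {\bf motion} is an affine map $V\to\Lambda^2V$ of the form $y\mapsto\kappa+a\wedge y$, where $\kappa\in\Lambda^2V$ and $a\in V$.
\end{defn}

For $r=3$, motions are the velocity fields $y\mapsto\kappa+a\times y$ of a rigid body. For $r=2$, every affine map to the line $\Lambda^2V$ is a motion.

Fix a basis $u_1,\dots,u_r$ of $V$. By a {\bf Lefschetz relation} we mean a tuple $(f,g_1,\dots,g_r)$ of classes in $H^2_T(M)$ satisfying
\begin{equation}\label{eq:relation}
w\,f=\sum_{i=1}^r u_i\,g_i .
\end{equation}
These tuples form a vector space $Z$. By Proposition \ref{prop:kirwan}(1), sending a tuple to the image of $f$ in $H^2(M)$ gives a surjection
\begin{equation}\label{eq:surj}
\pi\colon Z\to\ker L .
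\end{equation}

Given a Lefschetz relation and $F\in\calF$, put
\[
G_F:=\sum_i u_i\otimes(g_i)_F\in V\otimes V,\qquad \kappa_F:=G_F-\mu(F)\otimes f_F .
\]
The $\Sym^2V$-component of the restriction of \eqref{eq:relation} to $F$ reads $\mu(F)f_F=\sum u_i(g_i)_F$. This says that $\kappa_F\in\Lambda^2V$. We may therefore define the {\bf motion at $F$} by
\[
A_F(y):=\kappa_F+f_F\wedge\bigl(y-\mu(F)\bigr).
\]
It depends linearly on the relation. For a vertex $v$ of $\Delta$, we abbreviate $A_{F_v}$ to $A_v$.

\begin{prop}\label{prop:hinge}
If $F$ and $F'$ are adjacent, then $A_F$ and $A_{F'}$ agree at $\mu(F)$ and at $\mu(F')$.
\end{prop}

\begin{proof}
Put $\delta:=\mu(F')-\mu(F)\neq0$. Applying Lemma \ref{lem:gkm} to $f$ and to each $g_i$, we get
\[
f_{F'}=f_F+c\,\delta,\qquad G_{F'}=G_F+b\otimes\delta
\]
for some $c\in\R$ and $b\in V$. Hence
\[
\kappa_{F'}-\kappa_F=\bigl(b-c\,\mu(F')\bigr)\otimes\delta-\delta\otimes f_F .
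\]
The left side is skew, so $\bigl(b-c\,\mu(F')-f_F\bigr)\,\delta=0$ in the integral domain $\Sym V$. Thus $b-c\,\mu(F')=f_F$, and $\kappa_{F'}-\kappa_F=f_F\wedge\delta$. In other words, $A_F(\mu(F'))=\kappa_{F'}=A_{F'}(\mu(F'))$. Exchanging $F$ and $F'$ gives the other equality.
\end{proof}

The motions are built from linear parts only. Nevertheless they detect the whole kernel of $L$.

\begin{prop}\label{prop:trivial}
If the motions $A_F$ of a Lefschetz relation are all equal, then the relation lies in the kernel of $\pi$.
\end{prop}

\begin{proof}
Let the common motion be $y\mapsto\kappa+a\wedge y$, so that $f_F=a$ and $\kappa_F=\kappa+a\wedge\mu(F)$ for all $F$. Then
\[
G_F=\kappa_F+\mu(F)\otimes a=\kappa+a\otimes\mu(F).
\]
Write $a=\sum a_iu_i$ with $a_i\in\R$, and $\kappa=\sum u_i\otimes k_i$ with $k_i\in V$. We obtain $(g_i)_F=k_i+a_i\,\mu(F)$. So the classes
\[
f':=f-a,\qquad g_i':=g_i-k_i-a_iw
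\]
have linear part zero at every fixed component. Since $\kappa$ is skew, $\sum u_ik_i=0$ in $\Sym^2V$, and therefore $wf'=\sum u_ig_i'$.

Let $v=\sum v_iu_i$ be a vertex of $\Delta$. Restrict the last equation to $F_v$ and take the component in $V\otimes H^2(F_v)$. This gives $g_i'|_{F_v}=v_i\,f'|_{F_v}$ for each $i$. By Lemma \ref{lem:vanish},
\[
g_i'=v_i\,f'\qquad\text{in } H^2_T(M).
\]
This holds for every vertex, and $\Delta$ has at least two vertices. Hence $f'=0$. Thus $f=a\in V$, and its image in $H^2(M)$ is zero.
\end{proof}

\section{Rigidity of the 1-skeleton}\label{sec:rigidity}

It remains to show that the motions coincide. We first reduce to the vertices of $\Delta$, and then treat the vertices.

\subsection{A maximum principle}

\begin{prop}\label{prop:maximum}
Let $r\ge2$, and fix a Lefschetz relation. Suppose that some motion $A$ satisfies $A(v)=A_v(v)$ for every vertex $v$ of $\Delta$. Then $A_F=A$ for every $F\in\calF$.
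\end{prop}

\begin{proof}
Let $\ell$ be a linear functional on $\Lambda^2V$, and define
\[
h\colon\calF\to\R,\qquad h(F):=\ell\bigl(\kappa_F-A(\mu(F))\bigr).
\]
By hypothesis and Lemma \ref{lem:faces}, $h(F)=0$ whenever $\mu(F)$ is a vertex. For any other $F$, Lemma \ref{lem:convex}(2) gives $\mu(F)=\sum t_j\,\mu(F_j)$, where each $F_j$ is adjacent to $F$, $t_j>0$ and $\sum t_j=1$. The map $A_F-A$ is affine, and $A_F(\mu(F_j))=\kappa_{F_j}$ by Proposition \ref{prop:hinge}. Therefore
\begin{equation}\label{eq:mean}
h(F)=\sum_j t_j\,h(F_j).
\end{equation}

Suppose that $\max h>0$. Let $S\subset V$ be the finite set of moment images of the components at which the maximum is attained. Choose such a component $F$ for which $\mu(F)$ is an extreme point of the convex hull of $S$. Then $\mu(F)$ is not a vertex of $\Delta$, so \eqref{eq:mean} applies and shows that each $\mu(F_j)$ lies in $S$. These points differ from $\mu(F)$ and have $\mu(F)$ as a convex combination, which is a contradiction. So $h\le0$. Replacing $\ell$ by $-\ell$, we get $h=0$.

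Since $\ell$ was arbitrary, $\kappa_F=A(\mu(F))$ for all $F$. By Proposition \ref{prop:hinge}, the affine map $A_F-A$ vanishes at $\mu(F)$ and at $\mu(F')$ for each $F'$ adjacent to $F$. These points affinely span $V$ by Lemma \ref{lem:convex}(1), so $A_F=A$.
\end{proof}

\subsection{The vertices of a three-dimensional polytope}
The next statement is a polar form of the Cauchy--Dehn theorem \cite{D}. We give the argument, which is Cauchy's (c.f.\ \cite{AZ}), in the form that we need. The polytope is not assumed to be simple or simplicial.

\begin{prop}\label{prop:cauchy}
Let $\dim V=3$, and let $\Delta\subset V$ be a three-dimensional convex polytope. Suppose that a motion $A_v$ is given for each vertex $v$, and that $A_v$ and $A_{v'}$ agree at $v$ and at $v'$ whenever $[v,v']$ is an edge. Then all the $A_v$ are equal.
\end{prop}

\begin{proof}
For an edge $e=[v,v']$, the motion $A_{v'}-A_v$ vanishes at $v$ and $v'$. It therefore has the form
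\begin{equation}\label{eq:edge}
(A_{v'}-A_v)(y)=c_e\,(v'-v)\wedge(y-v).
\end{equation}
The number $c_e$ does not change when $v$ and $v'$ are exchanged. Since the graph of $\Delta$ is connected, it suffices to show that every $c_e$ is zero.

Let $Q$ be a facet with vertices $v_1,\dots,v_k$ in cyclic order, and let $c_i$ be the number attached to $[v_i,v_{i+1}]$, with indices modulo $k$. We claim that either all the $c_i$ vanish, or the non-zero ones change sign at least four times around $Q$. For $y$ in the plane of $Q$, write
\[
(v_{i+1}-v_i)\wedge(y-v_i)=\ell_i(y)\,\Omega ,
\]
where the bivector $\Omega$ is chosen so that the affine functions $\ell_i$ are positive inside $Q$. Summing \eqref{eq:edge} around $Q$ gives $\sum c_i\ell_i=0$. Fix an interior point $o$ of $Q$, and write $\ell_i(y)=\ell_i(o)\bigl(1-\langle p_i,y-o\rangle\bigr)$. The $p_i$ are the vertices of the polar polygon of $Q$, in cyclic order. With $c_i':=c_i\,\ell_i(o)$ we have $\sum c_i'=0$ and $\sum c_i'p_i=0$. Hence $\sum c_i'\varphi(p_i)=0$ for every affine function $\varphi$. If there are at most two sign changes, then the $p_i$ with $c_i>0$ and those with $c_i<0$ lie on disjoint arcs of the polar polygon. We can then take $\varphi$ positive on the former and negative on the latter, which forces all the $c_i$ to vanish. This proves the claim.

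Now suppose that some $c_e$ is non-zero. The graph of the polar polytope of $\Delta$ is a simple plane graph, whose vertices are the facets of $\Delta$ and whose edges are the edges of $\Delta$. Consider the subgraph formed by the edges with $c_e\ne0$, and let $\Gamma$ be one of its components, with $n_0$ vertices, $n_1$ edges and $n_2$ faces. By the claim, at least $4n_0$ corners of $\Gamma$ lie between edges of opposite sign. A face of $\Gamma$ with $k$ sides has $k\ge3$. The number of such corners in it is even and at most $k$, so it is at most $2k-4$. Summing over the faces and using Euler's formula, we obtain
\[
4n_0\le 4n_1-4n_2=4n_0-8,
\]
a contradiction.
\end{proof}

\section{Injectivity of the Lefschetz map}\label{sec:injectivity}

We can now prove the results stated in the introduction.

\begin{theorem}\label{thm:rank3}
Let a torus of rank at least three have a Hamiltonian action with finite kernel on a compact connected symplectic manifold $(M,\omega)$. Then $L\colon H^2(M)\to H^4(M)$ is injective.
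\end{theorem}

\begin{proof}
After restricting to a subtorus, we may assume that $r=3$. Let $x\in\ker L$, and use \eqref{eq:surj} to choose a Lefschetz relation mapping to $x$. By Lemma \ref{lem:faces} and Proposition \ref{prop:hinge}, its motions $A_v$ satisfy the hypothesis of Proposition \ref{prop:cauchy}. So they all equal a single motion $A$. Proposition \ref{prop:maximum} gives $A_F=A$ for every $F\in\calF$, and then $x=0$ by Proposition \ref{prop:trivial}.
\end{proof}

\begin{theorem}\label{thm:rank2}
Let a torus of rank two have a Hamiltonian action with finite kernel on a compact connected symplectic manifold $(M,\omega)$. If the moment polygon has $m$ vertices, then $\dim\ker L\le m-3$. In particular, $L$ is injective when the polygon is a triangle.
\end{theorem}

\begin{proof}
Identify $\Lambda^2V$ with $\R$, so that motions are the affine functions on $V$. Consider the linear map $Z\to\R^m$ which sends a relation to $(A_v(v))_v$. The restrictions of affine functions to the vertices form a three-dimensional subspace of $\R^m$, whose preimage $Z_0$ has codimension at most $m-3$ in $Z$. By Propositions \ref{prop:maximum} and \ref{prop:trivial}, $\pi(Z_0)=0$. Hence $\ker L$ is a quotient of $Z/Z_0$.
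\end{proof}

\begin{theorem}\label{thm:groups}
Let a compact connected Lie group $G$ have a Hamiltonian action with finite kernel on a compact connected symplectic manifold $(M,\omega)$. If $\fg$ is not isomorphic to a subalgebra of $\su(2)\oplus\su(2)$, then $L$ is injective. Conversely, every subalgebra of $\su(2)\oplus\su(2)$ is isomorphic to the Lie algebra of a group with such an action for which $L$ is not injective.
\end{theorem}

\begin{proof}
Up to isomorphism, the subalgebras of $\su(2)\oplus\su(2)$ are the sums of at most two summands, each equal to $\R$ or $\su(2)$. Each is the Lie algebra of a closed subgroup of $SO(3)\times SO(3)$. These groups act on $S^2\times S^2$, where $b_2>b_4$. This proves the converse.

Any other compact Lie algebra has rank at least three, or is simple of rank two. By Theorem \ref{thm:rank3}, we need only treat the second case. Let $T$ be a maximal torus, with Weyl group $W$, and let $\Phi\colon M\to\fg^*$ be the equivariant moment map. Identify $V$ with the $T$-fixed subspace of $\fg^*$, and take $\mu$ to be the projection of $\Phi$. The polygon $\Delta$ is $W$-invariant, so its barycentre is $0$ and its vertices are non-zero. Fix a Lefschetz relation $(f,g_1,g_2)$, with image $x\in\ker L$.

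We first show that $A_{\sigma v}=A_v$ for every vertex $v$ and every $\sigma\in W$. The points of $F_v$ are $T$-fixed, so $F_v=\Phi^{-1}(v)$. This set is preserved by the connected stabilizer $G_v$. The maximal torus $T$ of $G_v$ acts trivially on it, and hence so does $G_v$. For $p\in F_v$, the orbit $O:=G\cdot p$ is therefore a symplectic submanifold isomorphic to the coadjoint orbit of $v$. Such an orbit is K\"ahler, and it either is $\C P^2$ or has complex dimension at least three. In both cases its Lefschetz map in degree two is injective, so $x|_O=0$. Hence $f|_O\in V$. As $O$ meets every $F_{\sigma v}$, the linear parts of $f$ at these components agree, so the motions $A_{\sigma v}$ differ by constants. The moment polygon of $O$ has vertex set $Wv$. Applying Lemma \ref{lem:faces} to $O$, we see that the components of $M^T$ over consecutive vertices of this polygon are adjacent. By Proposition \ref{prop:hinge}, the constants are zero.

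Now let $[v,v']$ be an edge of $\Delta$. For each $\sigma\in W$ the segment $[\sigma v,\sigma v']$ is also an edge, so $A_v-A_{v'}=A_{\sigma v}-A_{\sigma v'}$ vanishes at $\sigma v$. Since $W$ acts irreducibly and $v\ne0$, the orbit $Wv$ affinely spans $V$. Thus $A_v=A_{v'}$. All the motions at vertices therefore agree, and $x=0$ by Propositions \ref{prop:maximum} and \ref{prop:trivial}.
\end{proof}

\section{Examples and an extension to orbifolds}

\subsection{Tori of rank one and two}
The following examples show that the bound in rank two is attained, and that for circles the failure of injectivity is not confined to dimension four.

\begin{example}
A symplectic toric four-manifold whose polygon has $m$ vertices has $b_2=m-2$ and $b_4=1$. So $\dim\ker L=m-3$, and Theorem \ref{thm:rank2} is sharp for every $m\ge3$.
\end{example}

\begin{example}
This is a simple instance of the constructions in \cite{Kar,C1}. On $\R^4/\Z^4$, put
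\[
\alpha:=dx_1\wedge dx_2+dx_3\wedge dx_4,\qquad \beta:=dx_1\wedge dx_3-dx_2\wedge dx_4,
\]
so that $\alpha^2=\beta^2$ and $\alpha\wedge\beta=0$. Let $P$ be a circle bundle with a connection $\theta$ of curvature $\beta$. The form $\alpha+d(t\theta)$ on $P\times\R$ is symplectic, because $(\alpha+t\beta)^2=(1+t^2)\alpha^2$. Cutting at $t=\pm1$, we obtain a Hamiltonian circle manifold $(M,\omega)$ of dimension six, which is a sphere bundle over $\R^4/\Z^4$.

The class $y:=[\omega]-[\alpha]$ restricts to $\pm[\beta]$ on the two fixed sections. Since $M$ is covered by two open sets retracting onto these sections, $(y-[\beta])(y+[\beta])=0$. Hence
\[
L\bigl([\alpha]-y\bigr)=[\alpha]^2-y^2=[\alpha]^2-[\beta]^2=0 ,
\]
while $[\alpha]-y$ is non-zero on a fibre.
\end{example}

We do not know whether $L$ can have a kernel for a torus of rank two in dimension greater than four.

\subsection{Orbifolds}

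\begin{remark}
The proofs of Theorems \ref{thm:rank3} and \ref{thm:rank2} use the geometry of $M$ only through Propositions \ref{prop:standard} and \ref{prop:kirwan}. The first holds for compact symplectic orbifolds, by Lerman and Tolman \cite{LT}. For Hamiltonian orbifolds presented as quotients of a manifold by a locally free torus action, the exact sequences of Proposition \ref{prop:kirwan}(2) are due to Holm and Matsumura \cite[Section 4]{HM}. They are stated there for generic rational $\xi$, which serves equally well in Lemma \ref{lem:vanish}. These sequences show that $H^*_T(M)$ is free over $\Sym V$, and Proposition \ref{prop:kirwan}(1) then follows from the Gysin sequence. So both theorems hold for such orbifolds, with the same proofs.
\end{remark}

\end{document}
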